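\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\def\alabel{\upshape({\itshape \alph*\,})}
\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Many extremal configurations: a short proof]
{Triple systems with many extremal configurations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
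\keywords{hypergraph Tur\'an problems, stability, Lagrangians, feasible regions}

\begin{abstract}
Liu, Mubayi, and Reiher found, for every $t$, a finite family of triple systems
with stability number $t$ such that every nearly extremal triple system becomes a
subgraph of one of $t$ blow-ups once a few vertices are deleted. The feasible
region function of their family has exactly $t$ global maxima. We give a short
self-contained proof of both results. Our extremal configurations are blow-ups of
complete triple systems with disjoint cliques removed, whose Lagrangians follow
from convexity. Stability is obtained by symmetrizing a single polynomial, in
which the edge count is perturbed by a term recording the degrees in the shadow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stability}
All hypergraphs in this article are triple systems, also called $3$-graphs. We
write $V(\cH)$, $v(\cH)$, and $|\cH|$ for the vertex set, the number of vertices,
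and the number of edges of $\cH$. Given a family $\cF$, the \emph{Tur\'an number}
$\ex(n,\cF)$ is the largest size of an $n$-vertex $3$-graph that is
\emph{$\cF$-free}, i.e., has no subgraph isomorphic to a member of $\cF$.

In a nondegenerate Tur\'an problem for graphs all nearly extremal examples
resemble each other, by the Erd\H{o}s--Simonovits stability theorem~\cite{SI68}.
The following notion of Mubayi~\cite{MU07} measures the failure of this principle
for hypergraphs. Call $\cF$ \emph{$t$-stable} if one can choose $t$ triple systems
of each order $n$ with the following property: for every $\delta>0$ there is an
$\eps>0$ such that, for large $n$, any $n$-vertex $\cF$-free $\cH$ with
$|\cH|>(1-\eps)\ex(n,\cF)$ differs from a copy of one of them in at most
$\delta|\cH|$ triples. The least such $t$ is the \emph{stability number}
$\xi(\cF)$.

If $\cG$ has vertex set $[m]$ and $V_1,\dots,V_m$ are disjoint, possibly empty
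sets, then the \emph{blow-up} $\cG[V_1,\dots,V_m]$ consists of the triples meeting
three classes whose indices form an edge of~$\cG$. A \emph{homomorphism}
$\cH\to\cG$ is a map $V(\cH)\to V(\cG)$ taking edges to edges. When one exists,
$\cH$ is \emph{$\cG$-colorable}; equivalently, $\cH$ is a subgraph of a blow-up of
$\cG$.

Liu and Mubayi~\cite{LM2} found the first finite family with stability number $2$.
Liu, Mubayi, and Reiher then obtained every finite value, in the following strong
form.

\begin{theorem}[{\cite[Theorem 1.1]{LMR1}}]\label{thm:main}
Given a positive integer $t$, one can find a number $\lambda_t\in(0,1/6)$, triple
systems $\cG_1,\dots,\cG_t$ of orders $n_1<\dots<n_t$, and a finite family $\cM_t$
of triple systems such that the following statements hold.
\begin{enumerate}[label=\alabel]
\item\label{it:main-a} Every positive integer $n$ satisfies
$\ex(n,\cM_t)\le\lambda_tn^3$, with equality if one of $n_1,\dots,n_t$ divides $n$.
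\item\label{it:main-b} For each $\delta>0$ there are $\eps>0$ and $N_0$ such that
whenever $\cH$ is $\cM_t$-free, has $n\ge N_0$ vertices, and satisfies
$|\cH|\ge(\lambda_t-\eps)n^3$, there are an $i\in[t]$ and a set $Z$ of at most
$\delta n$ vertices for which $\cH-Z$ is $\cG_i$-colorable. Furthermore,
$\xi(\cM_t)=t$.
\end{enumerate}
\end{theorem}

Our purpose is to give a short proof of this theorem. The original argument has
two substantial parts. First, the $\cG_i$ are built by means of Wilson's theorem
on designs and a hypergraph packing theorem, and their Lagrangians are found by a
delicate optimization. Second, stability is reduced to the task of extending a
coloring to one further vertex, which is then carried out with the help of an
embedding lemma.

The latter reduction was developed into a general method in~\cite{LMR2}. Hou, Li,
Liu, Mubayi, and Zhang~\cite{HLLMZ} applied it to families with infinite stability
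number, a phenomenon that Li and Liu~\cite{LL} recently found for a single
$3$-graph. Hou, Li, Wang, and Zhang~\cite{HLWZ} applied it to another family with
stability number $t$. Their construction needs no designs, but its $t$ triple
systems have equal orders and an irrational Lagrangian, so it does not yield
Theorem~\ref{thm:main}. A general theorem of Liu and Pikhurko~\cite{LP},
extending~\cite{PI14}, provides a finite forbidden family for any finite set of
minimal patterns, with stability in terms of edit distance.

We replace both parts of the original argument. Our $\cG_i$ are explicit, and
their Lagrangians are computed in a few lines. For stability we do not extend
colorings. Instead we find directly a copy of some $\cG_i$ in $\cH$ whose vertices
have a large degree sum in the shadow. This one copy dictates the colors of almost
all vertices. The proof relies on none of the results quoted above.

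\subsection{Feasible regions}
The \emph{shadow} $\partial\cH$ is the graph formed by the pairs contained in edges
of $\cH$. Put $d(\cH)=|\cH|/\binom{v(\cH)}3$ and
$d(\partial\cH)=|\partial\cH|/\binom{v(\cH)}2$. The \emph{feasible region}
$\Omega(\cF)$, introduced by Liu and Mubayi~\cite{LM1}, consists of all limits of
$(d(\partial\cH),d(\cH))$ along sequences of $\cF$-free $3$-graphs whose orders
tend to infinity. It is a closed set. For $x$ in its projection
$\mathrm{proj}\,\Omega(\cF)$ to the first coordinate let
$g(\cF,x)=\max\{y\colon(x,y)\in\Omega(\cF)\}$. Our family also gives the second
main result of Liu, Mubayi, and Reiher.

\begin{theorem}[{\cite[Theorem 1.2]{LMR1}}]\label{thm:region}
In Theorem~\ref{thm:main} one can require in addition that
$\mathrm{proj}\,\Omega(\cM_t)=[0,1]$ and that $g(\cM_t,x)\le6\lambda_t$ on $[0,1]$,
with equality precisely at the points $1-1/n_1,\dots,1-1/n_t$.
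\end{theorem}

\subsection*{Organization}
Section~\ref{sec:lag} contains two facts about Lagrangians. The construction and
Theorem~\ref{thm:main}~\ref{it:main-a} occupy Section~\ref{sec:con}, and stability
is proved in Section~\ref{sec:stab}. From it we deduce Theorem~\ref{thm:region}
and $\xi(\cM_t)=t$ in Section~\ref{sec:region}. Section~\ref{sec:rem} recovers two
refinements from~\cite{LMR1} that our proof does not need.

\section{Lagrangian}\label{sec:lag}

A \emph{weighting} of a $3$-graph $\cG$ is a vector $x=(x_v)_{v\in V(\cG)}$ of
nonnegative reals with sum~$1$. The \emph{Lagrangian} $\lambda(\cG)$ is the maximum
of
\[
L_\cG(x)=\sum_{uvw\in\cG}x_ux_vx_w
\]
over all weightings. The blow-up $\cG[V_1,\dots,V_m]$ has
$L_\cG(|V_1|,\dots,|V_m|)$ edges, so a $\cG$-colorable $3$-graph on $n$ vertices
has at most $\lambda(\cG)n^3$ edges.

Let $\cG(q,k)$ be the $3$-graph whose vertices are split into $q$ \emph{blocks} of
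size $k$ and whose edges are all triples not contained in a block. These
$3$-graphs are familiar from the work of Frankl and R\"odl~\cite{FR84} on jumps.

\begin{proposition}\label{prop:lag}
If $q\ge2$ and $k\ge3$, then every weighting $x$ of $\cG=\cG(q,k)$ satisfies
\[
6L_\cG(x)\le1-\frac{3(q-1)+k}{kq^2},
\]
with equality if and only if $x$ is uniform.
\end{proposition}

\begin{proof}
Let $y_j$ and $z_j$ be the sums of $x_v$ and of $x_v^2$ over the $j$th block, so
that $z_j\ge y_j^2/k$. Draw three vertices independently according to $x$. They
fail to form an edge exactly if all of them lie in one block, or two coincide and
the third lies in another block. Hence
\[
1-6L_\cG(x)
=\sum_{j=1}^q\bigl(y_j^3+3z_j(1-y_j)\bigr)
\ge\sum_{j=1}^q\frac{(k-3)y_j^3+3y_j^2}{k}
\ge\frac{k-3+3q}{kq^2},
\]
where the last step uses the strict convexity of $(k-3)y^3+3y^2$ on $[0,1]$. That
step is an equality if and only if all $y_j$ equal $1/q$. In this case the first
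inequality is an equality if and only if $x$ is constant on every block.
\end{proof}

Two distinct vertices of $\cH$ are \emph{adjacent} if they lie in a common edge,
and $N(v)$ denotes the set of vertices adjacent to $v$. A set of pairwise adjacent
vertices is \emph{$2$-covered} in $\cH$, and $\cH$ is \emph{$2$-covered} if
$V(\cH)$ is. The next lemma is the symmetrization argument of Zykov~\cite{Zy} and
of Motzkin and Straus~\cite{MS65}. The idea of applying symmetrization to linear
combinations of cliques of different orders appears in work of
Bollob\'as~\cite{Bo76}.

\begin{lemma}\label{lem:sym}
Let $P$ be a real linear combination of monomials $\prod_{v\in S}x_v$ whose index
sets~$S$ are $2$-covered in $\cH$. For every weighting $x$ of $\cH$ there is a
weighting $y$ with $2$-covered support such that $P(y)\ge P(x)$.
\end{lemma}

\begin{proof}
If two distinct vertices $u,v$ in the support are not adjacent, then $P$ is an
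affine function of $(x_u,x_v)$. So one of them can pass its entire weight to the
other without decreasing $P$. This shrinks the support, and we repeat it as long
as possible.
\end{proof}

\section{Constructions and Tur\'an numbers}\label{sec:con}

\subsection{The extremal configurations and forbidden family}
Fix $t$ for the rest of the article. We need $t$ pairs $(q,k)$ with distinct
products for which the bound in Proposition~\ref{prop:lag} is the same.

\begin{constr}
Put $Q=2^{3^t}$ and $\lambda_t=\frac16(1-Q^{-2})$, so that $1/8<\lambda_t<1/6$.
For $i\in[t]$ set
\[
a_i=2^{3^{t-i}},\qquad q_i=a_iQ,\qquad k_i=\frac{3(q_i-1)}{a_i^2-1},\qquad
n_i=q_ik_i.
\]
Since $q_i=a_i^{3^i+1}$ is a power of $a_i^2$, the number $k_i$ is a positive
multiple of $3$. Define $\cG_i=\cG(q_i,k_i)$.
\end{constr}

We have $n_1<\dots<n_t$, because $Q>a_1>\dots>a_t=2$ and
\[
n_i=3Q\Bigl(Q+\frac{Q-a_i}{a_i^2-1}\Bigr).
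\]
Clearly each $\cG_i$ is $2$-covered and regular. Beyond this we only use the
following properties.

\begin{lemma}\label{lem:G}
Let $i,j\in[t]$.
\begin{enumerate}[label=\alabel]
\item\label{it:G-a} Every weighting $x$ of $\cG_i$ satisfies
$L_{\cG_i}(x)\le\lambda_t$, with equality if and only if $x$ is uniform. In
particular, $|\cG_i|=\lambda_tn_i^3$.
\item\label{it:G-b} If $\phi\colon\cG_i\to\cG_j$ is a homomorphism, then $i=j$ and
$\phi$ is an automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{it:G-a} follows from Proposition~\ref{prop:lag}, as
$3(q_i-1)+k_i=k_ia_i^2=k_iq_i^2/Q^2$. In~\ref{it:G-b} the map $\phi$ is injective,
since $\cG_i$ is $2$-covered. The weighting $x$ of $\cG_j$ that is uniform on the
image of $\phi$ satisfies $L_{\cG_j}(x)\ge|\cG_i|/n_i^3=\lambda_t$. So
by~\ref{it:G-a} the map $\phi$ is onto. Thus $n_i=n_j$, whence $i=j$ and $\phi$
permutes the edges of $\cG_i$.
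\end{proof}

As in~\cite{PI14} we forbid small non-colorable $3$-graphs. As in~\cite{LMR1} we
make an exception that keeps stars admissible; its only purpose is to ensure
$\mathrm{proj}\,\Omega(\cM_t)=[0,1]$.

\begin{definition}
Put $s=3n_t^2$. Let $\cM_t$ be the finite family of all $3$-graphs, up to
isomorphism, that have at most $s^2$ vertices, contain the complete $3$-graph
$K_4^3$, and are not $\cG_i$-colorable for any $i\in[t]$.
\end{definition}

\begin{lemma}\label{lem:local}
Let $\cH$ be an $\cM_t$-free $3$-graph containing $K_4^3$.
\begin{enumerate}[label=\alabel]
\item\label{it:loc-a} For every set $X$ of at most $s$ vertices there are an
$i\in[t]$ and a homomorphism $\cH[X]\to\cG_i$ that gives distinct colors to any two
vertices of $X$ adjacent in $\cH$.
\item\label{it:loc-b} If $T$ is $2$-covered in $\cH$, then $\cH[T]$ is isomorphic
to a subgraph of some $\cG_i$.
\end{enumerate}
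\end{lemma}

\begin{proof}
Add to $X$ the vertices of a $K_4^3$ and, for each adjacent pair in $X$, the third
vertex of an edge containing it. The resulting set has at most
$s+4+\binom s2\le s^2$ elements. It induces no member of $\cM_t$, so it induces a
$\cG_i$-colorable $3$-graph for some $i$. Restricting the coloring to $X$
proves~\ref{it:loc-a}. On a $2$-covered set $X$ this coloring is injective. Hence
there is no $2$-covered set of size $n_t+1$, and~\ref{it:loc-b} follows by taking
$X=T$.
\end{proof}

\subsection{Tur\'an numbers of \texorpdfstring{$\cM_t$}{M}}
For all $i$ and $n$ fix an $n$-vertex blow-up $\cG_i(n)$ of $\cG_i$ whose class
sizes differ by at most one. It is $\cM_t$-free and has $\lambda_tn^3-O(n^2)$
edges, the error term being zero if $n_i$ divides $n$.

Averaging over $4$-sets shows that a $K_4^3$-free $3$-graph on $n\ge4$ vertices
has at most $\frac34\binom n3$ edges. So for every $n$,
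\begin{equation}\label{eq:K4}
\text{an $n$-vertex $3$-graph with more than $n^3/8$ edges contains $K_4^3$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:main-a}]
Only the upper bound remains. Let $\cH$ be $\cM_t$-free with $n$ vertices.
By~\eqref{eq:K4} we may assume that $\cH$ contains $K_4^3$. Lemma~\ref{lem:sym},
applied to $L_\cH$ and the uniform weighting, gives a weighting $y$ with
$2$-covered support and $|\cH|/n^3\le L_\cH(y)$. By
Lemma~\ref{lem:local}~\ref{it:loc-b} and Lemma~\ref{lem:G}~\ref{it:G-a} we have
$L_\cH(y)\le\lambda_t$.
\end{proof}

\section{Stability}\label{sec:stab}

In this section $\eps>0$ is sufficiently small in terms of $t$, and
\begin{equation}\label{eq:H}
\text{$\cH$ is $\cM_t$-free},\qquad v(\cH)=n\ge1/\eps,\qquad
|\cH|\ge(\lambda_t-\eps)n^3.
\end{equation}
By~\eqref{eq:K4}, Lemma~\ref{lem:local} applies to $\cH$. We write $o(1)$ for a
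quantity whose absolute value is bounded by a function of $t$ and $\eps$ alone
that tends to $0$ as $\eps\to0$, and $o(n^k)$ for $o(1)n^k$. The next result
contains the first assertion of Theorem~\ref{thm:main}~\ref{it:main-b}.

\begin{theorem}\label{thm:stab}
If $\cH$ satisfies~\eqref{eq:H}, then there are an $i\in[t]$ and a partition
$V(\cH)=Z\cup V_1\cup\dots\cup V_{n_i}$ such that
\begin{enumerate}[label=\alabel]
\item\label{it:st-a} $\cH-Z\subseteq\cG_i[V_1,\dots,V_{n_i}]$;
\item\label{it:st-b} no two vertices of the same class $V_c$ are adjacent in $\cH$;
\item\label{it:st-c} $|Z|=o(n)$, and $|V_c|=n/n_i+o(n)$ for every $c\in[n_i]$.
\end{enumerate}
\end{theorem}

We shall use twice that, by Lemma~\ref{lem:G}~\ref{it:G-a} and compactness, every
weighting $x$ of $\cG_i$ satisfies
\begin{equation}\label{eq:compact}
L_{\cG_i}(x)\ge\lambda_t-o(1)\quad\Longrightarrow\quad
x_c=1/n_i+o(1)\ \text{ for all }c\in V(\cG_i).
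\end{equation}

\subsection{A copy with large degree sum}
Symmetrizing $L_\cH$ would lead us to a copy of some $\cG_i$, but this copy might
have few neighbors in the rest of $\cH$. We therefore add a small term that
rewards large neighborhoods.

\begin{lemma}\label{lem:copy}
There are an $i\in[t]$ and a set $T\subseteq V(\cH)$ such that $\cH[T]\cong\cG_i$
and
\[
\sum_{c\in T}|N(c)|\ge(n_i-1)n-o(n).
\]
\end{lemma}

\begin{proof}
Consider the polynomial
\[
R(x)=\sum_{v\in V(\cH)}\frac{|N(v)|}{n}\,x_v-2\sum_{uv\in\partial\cH}x_ux_v.
\]
It is at most $1$ at every weighting, and it vanishes at the uniform weighting
because $\sum_v|N(v)|=2|\partial\cH|$. Applying Lemma~\ref{lem:sym} to
$L_\cH+\eps^{1/2}R$ and the uniform weighting, we obtain a weighting $y$ with
$2$-covered support $T$ such that
\[
L_\cH(y)+\eps^{1/2}R(y)\ge|\cH|/n^3\ge\lambda_t-\eps.
\]
By Lemma~\ref{lem:local}~\ref{it:loc-b} we may regard $\cH[T]$ as a subgraph of
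some $\cG_i$, and $y$ as a weighting of $\cG_i$ that vanishes outside $T$. Since
$R(y)\le1$ and $L_\cH(y)\le L_{\cG_i}(y)\le\lambda_t$, we get
\begin{equation}\label{eq:two}
L_\cH(y)\ge\lambda_t-\eps-\eps^{1/2}\qquad\text{and}\qquad R(y)\ge-\eps^{1/2}.
\end{equation}

The first inequality and~\eqref{eq:compact} give $y_c=1/n_i+o(1)$ for every
$c\in V(\cG_i)$. In particular, $T=V(\cG_i)$. Moreover $\cH[T]=\cG_i$, for a
missing edge would imply $L_\cH(y)\le\lambda_t-n_i^{-3}+o(1)$. Finally, all pairs
in $T$ belong to $\partial\cH$, so
\[
R(y)=\frac1{n_in}\sum_{c\in T}|N(c)|-\frac{n_i-1}{n_i}+o(1),
\]
and the second inequality in~\eqref{eq:two} completes the proof.
\end{proof}

\subsection{The coloring}
We now color each vertex by its non-neighbor in $T$.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Take $i$ and $T$ from Lemma~\ref{lem:copy} and name the vertices so that $T=[n_i]$
and $\cH[T]=\cG_i$. Consider any set $X$ with $T\subseteq X\subseteq V(\cH)$ and
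$|X|\le s$. By Lemma~\ref{lem:G}~\ref{it:G-b}, the homomorphism provided by
Lemma~\ref{lem:local}~\ref{it:loc-a} has target $\cG_i$ and restricts to an
automorphism on $T$. Composing it with the inverse of this automorphism, we obtain
a homomorphism
\[
\phi_X\colon\cH[X]\to\cG_i
\]
that fixes $T$ pointwise and gives distinct colors to vertices adjacent in $\cH$.

A vertex $v\in X$ has the same color as the vertex $\phi_X(v)\in T$, so
$\phi_X(v)\in T\setminus N(v)$. The choice $X=T\cup\{v\}$ shows that
$T\setminus N(v)$ is nonempty for every $v\in V(\cH)$. Put
\[
V_c=\bigl\{v\in V(\cH)\colon T\setminus N(v)=\{c\}\bigr\}\quad\text{for }c\in T,
\]
and let $Z$ consist of the remaining vertices, which are those with
$|T\setminus N(v)|\ge2$. Then, regardless of the choice of $X$,
\begin{equation}\label{eq:forced}
\phi_X(v)=c\quad\text{ for all }v\in X\cap V_c.
\end{equation}
Taking $X=T\cup E$ for an edge $E$ of $\cH-Z$ yields~\ref{it:st-a}, and taking
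$X=T\cup\{u,v\}$ for $u,v\in V_c$ yields~\ref{it:st-b}.

By double counting,
\[
\sum_{c\in T}|N(c)|=\sum_{v\in V(\cH)}|N(v)\cap T|\le(n_i-1)n-|Z|,
\]
so Lemma~\ref{lem:copy} gives $|Z|=o(n)$. Hence $|\cH-Z|\ge\lambda_tn^3-o(n^3)$.
By~\ref{it:st-a} the weighting $x_c=|V_c|/(n-|Z|)$ of $\cG_i$ therefore satisfies
$L_{\cG_i}(x)\ge\lambda_t-o(1)$, and~\ref{it:st-c} follows from~\eqref{eq:compact}.
\end{proof}

\section{Feasible region of \texorpdfstring{$\cM_t$}{M} and
\texorpdfstring{$\xi(\cM_t)$}{xi(M)}}\label{sec:region}

Both remaining assertions rest on the following consequence of
Theorem~\ref{thm:stab}.

\begin{lemma}\label{lem:close}
If $\cH$ satisfies~\eqref{eq:H}, then there is an $i\in[t]$ such that $\cH$
differs from a copy of $\cG_i(n)$ in $o(n^3)$ triples and
$d(\partial\cH)=1-1/n_i+o(1)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:stab} and put $\widehat\cG=\cG_i[V_1,\dots,V_{n_i}]$. Both
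$\cH$ and $\widehat\cG$ have at most $\lambda_tn^3$ edges and contain $\cH-Z$,
which has $\lambda_tn^3-o(n^3)$ edges. Thus $|\cH\triangle\widehat\cG|=o(n^3)$.
Distributing $Z$ among the classes and moving $o(n)$ further vertices turns
$\widehat\cG$ into a copy of $\cG_i(n)$ and changes only $o(n^3)$ triples.

Since $\cG_i$ is $2$-covered, a pair of vertices from two different classes $V_c$
lies in at least $n/n_i-o(n)$ edges of $\widehat\cG$. If the pair is not in
$\partial\cH$, then none of these edges is in $\cH$. Hence all but $o(n^2)$ such
pairs belong to $\partial\cH$. By Theorem~\ref{thm:stab}~\ref{it:st-b} every other
pair in $\partial\cH$ meets~$Z$. Therefore
$|\partial\cH|=\binom{n_i}2(n/n_i)^2+o(n^2)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
For $x\in[0,1]$ consider the $3$-graph on $[n]$ whose edges are the triples in
$[\lfloor x^{1/2}n\rfloor]$ containing the vertex $1$. It contains no $K_4^3$, so
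it is $\cM_t$-free. As $n\to\infty$ its shadow density tends to $x$ and its edge
density to $0$. Thus $\mathrm{proj}\,\Omega(\cM_t)=[0,1]$.

The bound $g(\cM_t,x)\le6\lambda_t$ comes from
Theorem~\ref{thm:main}~\ref{it:main-a}, and the sequence $(\cG_i(n))_n$ attains it
at $x=1-1/n_i$. Conversely, suppose that a sequence of $\cM_t$-free $3$-graphs
has the limit $(x,6\lambda_t)$. For each $\eps>0$ all but finitely many of its
terms satisfy~\eqref{eq:H}. By Lemma~\ref{lem:close} the distance from $x$ to the
finite set $\{1-1/n_i\colon i\in[t]\}$ is $o(1)$, and letting $\eps\to0$ we see
that $x$ belongs to this set.
\end{proof}

\begin{proof}[Proof of $\xi(\cM_t)=t$]
Since $\ex(n,\cM_t)=\lambda_tn^3-O(n^2)$, Lemma~\ref{lem:close} shows that the
$3$-graphs $\cG_1(n),\dots,\cG_t(n)$ witness $\xi(\cM_t)\le t$.

Suppose that $\xi(\cM_t)<t$. Put $\delta=n_t^{-3}$ and let $n$ be a large multiple
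of $n_1\cdots n_t$, so that $\cG_1(n),\dots,\cG_t(n)$ are all extremal. By the
pigeonhole principle there are $i\ne j$ such that $\cG_i(n)$ can be turned into a
copy of $\cG_j(n)$ by changing at most $2\delta\lambda_tn^3<\delta n^3$ triples.
By Lemma~\ref{lem:G}~\ref{it:G-b} these changes destroy every copy of $\cG_i$. But
$\cG_i(n)$ contains $(n/n_i)^{n_i}$ copies of $\cG_i$ with one vertex in each
class, and each edge lies in $(n/n_i)^{n_i-3}$ of them. So at least
$(n/n_i)^3\ge\delta n^3$ edges have to be deleted. This contradiction completes
the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

On the way to Theorem~\ref{thm:main}, Liu, Mubayi, and Reiher determine the
Tur\'an number of their family for every $n$, and they show that it is enough to
delete vertices of small degree (see \cite[Subsection 3.2 and Theorem 4.1]{LMR1}).
Both refinements hold for our family too.

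\begin{proposition}
For every $n$, some $n$-vertex blow-up of one of $\cG_1,\dots,\cG_t$ has
$\ex(n,\cM_t)$ edges.
\end{proposition}

\begin{proof}
This is trivial for $n\le3$. For $n\ge4$, assigning $n$ vertices to the classes
uniformly at random gives a blow-up of $\cG_1$ with
$6\lambda_t\binom n3>\frac34\binom n3$ edges on average. So an extremal $\cH$
contains $K_4^3$. The weighting $y$ in the proof of
Theorem~\ref{thm:main}~\ref{it:main-a} arises from the uniform one by merging
weights, so $ny$ is an integer vector. By Lemma~\ref{lem:local}~\ref{it:loc-b} we
have $|\cH|\le L_\cH(ny)\le L_{\cG_i}(ny)$ for some $i$, and the right side is the
size of an $n$-vertex blow-up of $\cG_i$.
\end{proof}

Write $d_\cH(v)$ for the number of edges of $\cH$ containing $v$.

\begin{proposition}\label{prop:deg}
Let $\cH$ satisfy~\eqref{eq:H} with $\eps$ sufficiently small. If
$2\eps^{1/2}\le\gamma\le1/(2n_t^2)$, then the set
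$Y=\{v\colon d_\cH(v)\le(3\lambda_t-\gamma)n^2\}$ has at most $2\eps n/\gamma$
elements and $\cH-Y$ is $\cG_i$-colorable for some $i\in[t]$.
\end{proposition}

\begin{proof}
The bound on $|Y|$ is the usual deletion argument (cf.~\cite[Lemma 4.2]{LMR1}). If
it fails, delete $\alpha n=\lfloor2\eps n/\gamma\rfloor+1$ vertices of $Y$, and
note that $2\eps/\gamma<\alpha\le\gamma$. Theorem~\ref{thm:main}~\ref{it:main-a}
yields
\[
\lambda_t-\eps-\alpha(3\lambda_t-\gamma)\le\lambda_t(1-\alpha)^3
\le\lambda_t-3\lambda_t\alpha+\alpha\gamma/2,
\]
which contradicts $\alpha>2\eps/\gamma$.

Now keep the notation from the proof of Theorem~\ref{thm:stab} and put $m=n_i$.
For $v\notin Y$ let $F_v$ be the graph on $[m]$ in which $bc$ is an edge if some
$vuw\in\cH$ has $u\in V_b$ and $w\in V_c$. Let $W_v$ consist of $v$ and one such
pair $u,w$ for each edge of $F_v$. By Theorem~\ref{thm:stab}~\ref{it:st-b}
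and~\ref{it:st-c},
\[
(3\lambda_t-\gamma)n^2<d_\cH(v)\le|F_v|(n/m)^2+o(n^2).
\]
As $\gamma m^2\le1/2$, it follows that $|F_v|$ is at least the integer
$3\lambda_tm^2$, which is the degree of every vertex of $\cG_i$.

If $X\supseteq T\cup W_v$ and $|X|\le s$, then by~\eqref{eq:forced} every pair in
$F_v$ forms an edge of $\cG_i$ with $\phi_X(v)$. By the count above these are all
the edges containing $\phi_X(v)$. Since $\cG_i$ is $2$-covered, $\phi_X(v)$ is the
unique isolated vertex of $F_v$. So it does not depend on $X$, and we call it
$\psi(v)$. For an edge $uvw$ of $\cH-Y$ the set $X=T\cup W_u\cup W_v\cup W_w$ has
at most $m+3(m^2-m+1)\le s$ elements, whence $\psi(u)\psi(v)\psi(w)\in\cG_i$.
\end{proof}

The choice $\gamma=2\eps^{1/2}$ gives the statement of~\cite[Theorem 4.1]{LMR1}
for our family. The choice $\gamma=1/(2n_t^2)$ shows that for small $\delta$ one
can take $\eps=\delta/(4n_t^2)$ in Theorem~\ref{thm:main}~\ref{it:main-b}.

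\begin{thebibliography}{99}

\bibitem{Bo76} B.~Bollob\'as, \emph{On complete subgraphs of different orders},
Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 19--24.

\bibitem{FR84} P.~Frankl and V.~R\"odl, \emph{Hypergraphs do not jump},
Combinatorica \textbf{4} (1984), 149--159.

\bibitem{HLLMZ} J.~Hou, H.~Li, X.~Liu, D.~Mubayi, and Y.~Zhang,
\emph{Hypergraphs with infinitely many extremal constructions},
Discrete Anal. (2023), Paper No.~18.

\bibitem{HLWZ} J.~Hou, H.~Li, G.~Wang, and Y.~Zhang, \emph{Hypergraphs with
irrational Tur\'an density and many extremal configurations}, arXiv:2308.09382.

\bibitem{LL} H.~Li and X.~Liu, \emph{A single $3$-graph with infinite stability
number}, arXiv:2605.21877.

\bibitem{LM1} X.~Liu and D.~Mubayi, \emph{The feasible region of hypergraphs},
J. Combin. Theory Ser. B \textbf{148} (2021), 23--59.

\bibitem{LM2} X.~Liu and D.~Mubayi, \emph{A hypergraph Tur\'an problem with no
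stability}, Combinatorica \textbf{42} (2022), 433--462.

\bibitem{LMR1} X.~Liu, D.~Mubayi, and Chr.~Reiher, \emph{Hypergraphs with many
extremal configurations}, arXiv:2102.02103.

\bibitem{LMR2} X.~Liu, D.~Mubayi, and Chr.~Reiher, \emph{A unified approach to
hypergraph stability}, J. Combin. Theory Ser. B \textbf{158} (2023), 36--62.

\bibitem{LP} X.~Liu and O.~Pikhurko, \emph{Finite hypergraph families with rich
extremal Tur\'an constructions via mixing patterns}, arXiv:2212.08636.

\bibitem{MS65} T.~S.~Motzkin and E.~G.~Straus, \emph{Maxima for graphs and a new
proof of a theorem of Tur\'an}, Canadian J. Math. \textbf{17} (1965), 533--540.

\bibitem{MU07} D.~Mubayi, \emph{Structure and stability of triangle-free set
systems}, Trans. Amer. Math. Soc. \textbf{359} (2007), 275--291.

\bibitem{PI14} O.~Pikhurko, \emph{On possible Tur\'an densities},
Israel J. Math. \textbf{201} (2014), 415--454.

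\bibitem{SI68} M.~Simonovits, \emph{A method for solving extremal problems in graph
theory, stability problems}, Theory of Graphs (Proc. Colloq., Tihany, 1966),
Academic Press, New York, 1968, 279--319.

\bibitem{Zy} A.~A.~Zykov, \emph{On some properties of linear complexes},
Mat. Sbornik N.S. \textbf{24(66)} (1949), 163--188.

\end{thebibliography}

\end{document}
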